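\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence for Two-Phase Flows with Phase Transitions]
{Convergence to Equilibrium for Incompressible Two-Phase Flows with Phase Transitions:\\ The Case of Equal Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thermodynamically consistent model for incompressible two-phase flows with phase transitions and equal densities in dimension $n\ge2$. For free energies of class $C^{\max\{3,n\}}$ we prove that a global solution converges to a single equilibrium as soon as its temperature stays in a compact subset of $(0,\infty)$ and its latent heat stays away from zero on the interface. Nothing is assumed about the size of the velocity, the geometry of the interface, or the stability of the limit. For free energies of class $C^3$ we show that every solution without singularities converges in the state manifold. This proves a conjecture of Pr\"uss, Simonett and Zacher, without the non-degeneracy condition which it contains. The main tool is a \L ojasiewicz inequality for hypersurfaces of bounded mean curvature which remains valid near unions of touching spheres.
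\end{abstract}

\maketitle

{\small\noindent
{\bf Mathematics Subject Classification (2020):}\\
Primary: 35R35, 35B40. Secondary: 35Q30, 53A10, 76D45, 80A22.\vspace{0.1in}\\
{\bf Key words:} Two-phase Navier-Stokes equations, phase transitions, entropy, convergence to equilibria, quantitative Alexandrov theorem, bubbling.}

\section{Introduction}

This paper concerns the long-time behaviour of a viscous, heat conducting fluid with two incompressible phases of density one. The phases are separated by a sharp interface, which carries surface tension and at which one phase may turn into the other.

The fluid fills a bounded domain $\Omega\subset\R^n$, $n\ge2$, of class $C^{3-}$. Phase $i$ occupies the open set $\Omega_i(t)$, and the interface $\Gamma(t)=\partial\Omega_1(t)$ is a nonempty compact hypersurface in $\Omega$. We write
\begin{itemize}
\item $u,\pi,\theta$ for velocity, pressure and absolute temperature;
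\item $D=(\nabla u+[\nabla u]^{\sf T})/2$ and $T=2\mu(\theta)D-\pi I$ for rate of strain and stress;
\item $\nu$ for the outer normal of $\Omega_1$, $V_\Gamma$ for the normal velocity of $\Gamma$, and $H_\Gamma=-\dv_\Gamma\nu$, so that $H_\Gamma=-(n-1)/R$ for a ball of radius $R$;
\item $\jump v=v_2-v_1$ for the jump across $\Gamma$.
\end{itemize}
The material is described by the surface tension $\sigma>0$ and, in each phase, by the viscosity $\mu_i$, the heat conductivity $d_i$ and the free energy $\psi_i$. The latter determines
\begin{itemize}
\item the entropy $\eta_i=-\psi_i'$ and the internal energy $\epsilon_i(\theta)=\psi_i(\theta)+\theta\eta_i(\theta)$;
\item the heat capacity $\kappa_i(\theta)=\theta\eta_i'(\theta)$ and the latent heat $l(\theta)=-\theta\jump{\eta(\theta)}$.
\end{itemize}
With the phase index suppressed, the equations are
\begin{equation}\label{P}
\left\{\begin{aligned}
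\partial_tu+u\cdot\nabla u-\dv T=0,\quad \dv u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\kappa(\theta)(\partial_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)&=2\mu(\theta)|D|^2&&\text{in }\Omega\setminus\Gamma(t),\\
u=0,\quad\partial_\nu\theta&=0&&\text{on }\partial\Omega,\\
\jump u=0,\quad\jump\theta=0,\quad\jump{T\nu}+\sigma H_\Gamma\nu&=0&&\text{on }\Gamma(t),\\
\jump{\psi(\theta)}+\sigma H_\Gamma&=0&&\text{on }\Gamma(t),\\
l(\theta)(V_\Gamma-u\cdot\nu)-\jump{d(\theta)\partial_\nu\theta}&=0&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with prescribed initial values. The last two lines are the Gibbs-Thomson law and the Stefan law.

The model goes back to Anderson et al.\ \cite{And07}. Pr\"uss, Shibata, Shimizu and Simonett \cite{PSSS12} showed that it generates a local semiflow on a state manifold $\cSM$. Along solutions the total energy ${\sf E}$ is constant and the total entropy $\Phi$ is nondecreasing, where
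$${\sf E}=\int_\Omega\Big(\frac12|u|^2+\epsilon(\theta)\Big)dx+\sigma|\Gamma|,\qquad \Phi=\int_\Omega\eta(\theta)\,dx .$$
Put $\lambda(r)=\jump{\psi(r)}/\sigma$, and $R(r)=(n-1)/\lambda(r)$ where $\lambda(r)>0$. In an {\em equilibrium}, $u=0$, the temperature is a constant $\theta_*$, and $\Omega_1$ is the union of $m\geq1$ disjoint open balls of radius $R(\theta_*)$ in $\Omega$. We denote its energy by $\varphi_m(\theta_*)$. The equilibria whose balls touch neither each other nor $\partial\Omega$ form the set $\cE\subset\cSM$.

Pr\"uss, Simonett and Zacher \cite{PSZ13} study solutions {\em without singularities}. This means that the norms of the state manifold stay bounded, that temperature and latent heat stay away from zero, and that $\Gamma(t)$ satisfies a uniform ball condition. Their Theorem 5.1 gives convergence of such a solution if its limit set contains an equilibrium with $m=1$ and $\varphi_1'(\theta_*)<0$. They conjecture that it suffices to have $\varphi_m'(\theta_*)\ne0$, with any $m$. Their tool is the generalized principle of linearized stability \cite{PSZ09}, which also underlies the convergence results for related models in \cite{PShW14,PSW16} and in the monograph \cite{PS16}. It works at normally stable and normally hyperbolic equilibria, and is thus suited to the conjectured case. It does not apply if $\varphi_m'(\theta_*)=0$, because the eigenvalue $0$ is then not semi-simple. Nor does it apply to touching balls, which lie outside the state manifold.

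We prove two convergence theorems which need no information about the limit.
\begin{itemize}
\item {\em Every solution without singularities converges in $\cSM$ to an equilibrium} (Theorem \ref{strong}). The assumptions on the material are those of \cite{PSZ13}.
\item {\em Every global solution with $1/M\le\theta\le M$ in $\Omega$ and $|l(\theta)|\ge1/M$ on $\Gamma(t)$ converges to an equilibrium} (Theorem \ref{main}). Here the norm bounds and the ball condition are dropped, and the limiting balls may touch each other or the wall. The fields converge in $L_2$, and the interfaces converge in area and in the Hausdorff metric. For $n\ge4$ we require $\psi_i\in C^n$.
\end{itemize}

The proofs show that $(\Phi')^{1/2}$ is integrable in time. When $\Phi'$ is small, the mean curvature of $\Gamma$ is close to a constant in $L_2$. Such hypersurfaces are close to unions of equal spheres, which may be joined by thin necks. This {\em bubbling} has been quantified by Ciraolo and Maggi \cite{CM17}, Julin and Niinikoski \cite{JN23} and Poggesi \cite{Pog24}. For convergence, however, one has to determine the surface free energy up to a power {\em larger than one} of the curvature deviation. Inequalities of this type are known in the plane \cite{JMPS23}, and in higher dimensions when bubbling is excluded; see Julin, Morini, Oronzio and Spadaro \cite{JMOS24}, and also \cite{FZ26}. Accordingly, the convergence theorems for three-dimensional geometric flows in \cite{JMOS24} assume that the balls stay apart. Theorem \ref{geo} below gives such an inequality with bubbling in every dimension, for hypersurfaces of bounded mean curvature. It appears to be new for $n\ge3$. Its proof starts from the torsion function and the identities of Reilly \cite{Rei77} and Weinberger \cite{Wei71}, as used in \cite{CM17,MP20,Pog24}.

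The inequality reduces the entropy to a function of one variable, the mean temperature. This function need not be analytic and may have infinitely many critical values. That one degenerate direction should not obstruct convergence is an idea of Hale and Raugel \cite{HR92}. We implement it by combining the length estimate of \L ojasiewicz and Kurdyka \cite{Kur98} with a one-dimensional form of Yomdin's estimate for near-critical values \cite{Yom83}.

Section 2 collects facts on the semiflow and on the entropy. The geometric inequality is proved in Section 3, and the integrability of $(\Phi')^{1/2}$ in Section 4. In Section 5 we show that the phases cannot change quickly without producing entropy. Section 6 contains the convergence theorems.

\section{The Semiflow and the Entropy Balance}

\noindent{\bf (i) Solutions}\\
Throughout we assume $p>n+2$, $\psi_i\in C^3(0,\infty)$, $\mu_i,d_i\in C^2(0,\infty)$ and $\kappa_i,\mu_i,d_i>0$. The state manifold $\cSM$ consists of the triples $(u,\theta,\Gamma)$ with
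$$(u,\theta)\in\big(W^{2-2/p}_p(\Omega\setminus\Gamma)\cap C(\bar\Omega)\big)^{n+1},\quad\Gamma\in W_p^{4-3/p},\quad\jump{d(\theta)\partial_\nu\theta}\in W_p^{2-6/p}(\Gamma),$$
which satisfy $\theta>0$, $l(\theta)\ne0$ on $\Gamma$, and the compatibility conditions of \eqref{P}; see \cite[Section 2]{PSZ13}. A {\em solution} is an orbit of the local semiflow on its maximal interval $[0,t_*)$. By Sobolev embedding, $u(t)$ and $\theta(t)$ are Lipschitz on $\bar\Omega$, and $\Gamma(t)$ is of class $C^{3,\beta}$ for some $\beta>0$. By the Stefan law, $V_\Gamma$ is bounded on compact time intervals. Convergence in $\cSM$ implies uniform convergence of $(u,\theta)$ and $C^2$-convergence of $\Gamma$.

The following result is \cite[Theorem 8.2]{PSSS12} together with its proof; see also \cite[Theorem 5.1]{PSZ13}.

\begin{theorem}\label{known}
Suppose that for some $M>0$ a solution satisfies, on $[0,t_*)$,
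\begin{itemize}
\item[(i)] $|u|_{W^{2-2/p}_p},\ |\theta|_{W^{2-2/p}_p},\ |\Gamma|_{W^{4-3/p}_p},\ |\jump{d(\theta)\partial_\nu\theta}|_{W^{2-6/p}_p}\le M$;
\item[(ii)] $\theta\ge1/M$ in $\Omega$ and $|l(\theta)|\ge1/M$ on $\Gamma(t)$;
\item[(iii)] the uniform ball condition: each point of $\Gamma(t)$ is touched by a ball in $\Omega_1(t)$ and by a ball in $\Omega_2(t)$, both of a fixed radius.
\end{itemize}
Then $t_*=\infty$, the orbit is relatively compact in $\cSM$, and its limit set is a nonempty subset of $\cE$.
\end{theorem}

\noindent{\bf (ii) Hypersurfaces of Bounded Mean Curvature}\\
Let $\Gamma$ be a closed $C^2$-hypersurface with $|\Gamma|\le M$ and $|H_\Gamma|\le M$. By the monotonicity formula \cite[\S17]{Sim83}, $e^{M\rho}\rho^{1-n}|\Gamma\cap B_\rho(x)|$ is nondecreasing in $\rho$. Hence, with constants depending only on $n$ and $M$,
\begin{equation}\label{dens}
\begin{aligned}
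|\Gamma\cap B_\rho(x)|&\le C\rho^{n-1},&&x\in\R^n,\ \rho>0,\\
|\Gamma\cap B_\rho(x)|&\ge c\rho^{n-1},&&x\in\Gamma,\ 0<\rho\le1.
\end{aligned}
\end{equation}
Covering $\Gamma$ by balls of radius $s$, we obtain
\begin{equation}\label{tube}
|\{y\in B_\rho(x):\dist(y,\Gamma)\le s\}|\le Cs\rho^{n-1},\qquad 0<s\le\min\{1,\rho\}.
\end{equation}
By the theorem of Meyers and Ziemer \cite{MZ77}, the upper bound in \eqref{dens} alone implies
\begin{equation}\label{trace}
\int_\Gamma|v|\le C\int_{\R^n}|\nabla v|
\end{equation}
for all Lipschitz functions $v$ with compact support. Applied to $v^2$ after an extension, this gives $|v|_{L_2(\Gamma)}\le C|v|_{H^1(\Omega)}$ if $\Gamma\subset\Omega$.

\medskip
\noindent{\bf (iii) The Entropy Balance}\\
Let $\eta(t)$ denote the entropy density, which is $\eta_i(\theta(t))$ in $\Omega_i(t)$. Dividing the heat equation by $\theta$ we find, in each phase,
$$\partial_t\eta+\dv\Big(\eta u-\frac d\theta\nabla\theta\Big)=\Pi:=\frac{2\mu}\theta|D|^2+\frac d{\theta^2}|\nabla\theta|^2 .$$
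Hence for $\zeta\in C^1(\bar\Omega)$
\begin{equation}\label{bal}
\frac d{dt}\int_\Omega\eta\zeta=\int_\Omega\Big(\eta u-\frac d\theta\nabla\theta\Big)\cdot\nabla\zeta+\int_\Omega\Pi\zeta .
\end{equation}
Indeed, the transport theorem and integration by parts produce on $\Gamma$ the density $-\jump\eta(V_\Gamma-u\cdot\nu)-\jump{d\partial_\nu\theta}/\theta$, which vanishes by the Stefan law.

In Sections 4--6 we consider solutions which satisfy
\begin{equation}\tag{B}\label{B}
t_*=\infty,\qquad 1/M\le\theta\le M\quad\text{on }\R_+\times\Omega .
\end{equation}
Then $H_\Gamma$ is bounded by the Gibbs-Thomson law, and $|\Gamma|$ is bounded by conservation of energy. So \eqref{dens}--\eqref{trace} hold uniformly in time. Put
$$e=|u|^2+|\nabla u|^2+|\nabla\theta|^2,\qquad\delta(t)^2=\int_\Omega e(t,x)\,dx.$$
We have $\Pi\le Ce$. By \eqref{bal} with $\zeta=1$ and the inequalities of Korn and Poincar\'e,
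\begin{equation}\label{prod}
c\,\delta^2\le\Phi'\le C\delta^2 .
\end{equation}
Since $\Phi$ is bounded, it converges as $t\to\infty$, and $\delta\in L_2(\R_+)$.

We shall recover the phases from the entropy density. For $r>0$ and a characteristic function $\chi$ let $\eta[r,\chi]=\eta_1(r)\chi+\eta_2(r)(1-\chi)$. We call $(r,\chi)$ {\em admissible} on an open set $O$ if $l(r)\ne0$ or $\chi$ is a.e.\ constant on $O$.

\begin{lemma}\label{ident}
Let $(r,\chi)$ and $(r',\chi')$ be admissible on $O$, with $\eta[r,\chi]=\eta[r',\chi']$ a.e.\ in $O$. Then either $(r,\chi)=(r',\chi')$, or one of $\chi,\chi'$ is identically $0$ and the other is identically $1$.
\end{lemma}

\begin{proof}
The functions $\eta_i$ are strictly increasing, so $\chi=\chi'$ implies $r=r'$. It remains to consider the case where, say, $\chi$ is not constant. Then $\eta[r,\chi]$ takes two distinct values, so $\chi'=\chi$ or $\chi'=1-\chi$. In the second case $\eta_1(r)=\eta_2(r')$ and $\eta_2(r)=\eta_1(r')$. Adding these equations gives $r=r'$, and then $l(r)=0$, a contradiction.
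\end{proof}

\section{Interfaces of Almost Constant Curvature}

Let $\omega_n$ be the volume of the unit ball. For $R=(n-1)/\lambda$, a ball of radius $R$ is a critical point of $G\mapsto|\partial G|-\lambda|G|$, with critical value $\omega_nR^{n-1}$. The main result of this section estimates the distance of an almost critical value from an integer multiple of this number.

\begin{theorem}\label{geo}
Let $M\ge1$ and $1<\alpha<2$ with $(n-2)\alpha\le n-1$. There are $\delta_0,C>0$, depending only on $n,M,\alpha$, with the following property. Let $G\subset B_M(0)$ be a nonempty open set with boundary $\Gamma$ of class $C^{3,\beta}$ for some $\beta>0$, and suppose that
$$|\Gamma|\le M,\qquad|H_\Gamma|\le M,\qquad|H_\Gamma+\lambda|_{L_2(\Gamma)}\le\delta$$
for some $\lambda\in\R$ and $0<\delta\le\delta_0$. Then $1/C\le\lambda\le C$, and with $R=(n-1)/\lambda$ there are an integer $1\le m\le C$ and points $x_1,\dots,x_m$ such that
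\begin{align}
\big||\Gamma|-\lambda|G|-m\omega_nR^{n-1}\big|&\le C\delta^\alpha,\label{G1}\\
\big||G|-m\omega_nR^n\big|&\le C\delta,\label{G2}\\
\big|G\setminus\textstyle\bigcup_kB_R(x_k)\big|&\le C\delta^{1/3}.\label{G3}
\end{align}
\end{theorem}

\begin{proof}
All constants depend only on $n,M,\alpha$, and $\delta_0$ is decreased when necessary. We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$.

By \eqref{dens} we have $|\Gamma|\ge c$, and so $|\lambda|\le C$. Minkowski's identity gives
\begin{equation}\label{mink}
(n-1)|\Gamma|=-\int_\Gamma H_\Gamma\,x\cdot\nu=n\lambda|G|+O(\delta).
\end{equation}
Hence $\lambda\ge1/C$. After a dilation and a change of $M$ we may assume $R=1$. Then $-H_\Gamma=n-1+w$ with $|w|\le C$ and $|w|_{L_2(\Gamma)}\le C\delta$.

\step{1. The torsion function.}
Let $f\in C^3(\bar G)$ solve $\Delta f=n$ in $G$, $f=0$ on $\Gamma$. By the maximum principle, $-M^2/2\le f<0$ in $G$. On $\Gamma$ we have $\nabla f=f_\nu\nu$ with $f_\nu>0$, and $\nu\cdot\nabla^2f\,\nu=n+H_\Gamma f_\nu$.

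We claim that $L:=\max|\nabla f|\le C$. Put $K=n+1+ML$. The function $|\nabla f|^2/2-Kf$ has normal derivative $f_\nu(n+H_\Gamma f_\nu-K)<0$, so it attains its maximum at an interior point. There $\nabla^2f\nabla f=K\nabla f$ and $|\nabla^2f|^2\le nK<K^2$. Thus $K$ is not an eigenvalue of $\nabla^2f$, and $\nabla f=0$ at this point. It follows that $L^2\le KM^2$, which proves the claim.

Define
$$A=\nabla^2f-I,\qquad Q=\tfrac12(|\nabla f|^2-1)-f,\qquad g=x-\nabla f,\qquad q=f_\nu-1 .$$
For a union of unit balls $A$, $Q$ and $q$ vanish, and $g$ maps each ball to its center. In general $A$ is symmetric and trace free, $\dv A=0$, $A$ and $g$ are harmonic, $|Q|\le C$, and
$$\nabla g=-A,\qquad\nabla Q=A\nabla f,\qquad\Delta Q=|A|^2 .$$
On $\Gamma$ we have $Q=q(1+f_\nu)/2$, so $Q$ and $q$ have the same sign and comparable size. Moreover $\nu\cdot A\nu=-(n-1)q-wf_\nu$ is bounded, and
\begin{equation}\label{robin}
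\partial_\nu Q+(n-1)f_\nu q=-wf_\nu^2\quad\text{on }\Gamma .
\end{equation}
By \eqref{mink}, $\int_\Gamma q=n|G|-|\Gamma|=O(\delta)$. Integrating $\Delta Q=|A|^2$ over $G$ and using $f_\nu q=q+q^2$, we obtain Reilly's estimate
\begin{equation}\label{reilly}
\int_G|A|^2+\int_\Gamma q^2\le C\delta .
\end{equation}
In the presence of necks the first integral need not be smaller than this. We shall show that $\int_\Gamma q^2$, $\int_GQ^2$ and the weighted integral
$$W=\int_G|f|\,|A|^2$$
are nevertheless $O(\delta^\alpha)$, and that they control the error in \eqref{G1}.

\step{2. The thin part of the boundary.}
Let $\Gamma_0=\{x\in\Gamma:f_\nu(x)\le1/2\}$. We prove
\begin{equation}\label{thin}
|\Gamma_0|\le C\delta^\alpha .
\end{equation}
Fix a smooth $\Lambda:\R\to[0,1]$ with $\Lambda=1$ on $(-\infty,1/2]$ and $\Lambda=0$ on $[3/4,\infty)$. We have $\nabla_\Gamma f_\nu=A\nu-(\nu\cdot A\nu)\nu$. The divergence theorems on $\Gamma$ and in $G$ therefore give, for every smooth vector field $X$,
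$$\int_\Gamma\Lambda(f_\nu)\dv_\Gamma X=\int_\Gamma\big(\Lambda'(f_\nu)\,\nu\cdot A\nu-\Lambda(f_\nu)H_\Gamma\big)X\cdot\nu-\int_GA:\nabla\big(\Lambda'(|\nabla f|)X\big).$$
Let $x\in\Gamma_0$ and $0<\rho\le1$, and take $X(y)=\zeta(|y-x|/\rho)(y-x)$. By \eqref{dens} and $|\nabla\Lambda'(|\nabla f|)|\le C(1+|A|)$, the right hand side is at most
$$C\rho^n+C\int_{G\cap B_\rho(x)}(|A|+\rho|A|^2).$$
Put
$$J(\rho)=\rho^{1-n}\int_\Gamma\Lambda(f_\nu)\zeta(|y-x|/\rho),\qquad E(\rho)=\rho^{2-n}\int_{G\cap B_\rho(x)}|A|^2 .$$
Since $\zeta'\le0$, we have $\dv_\Gamma X\ge(n-1)\zeta(s)+s\zeta'(s)$ with $s=|y-x|/\rho$. Hence
$$-\rho J'(\rho)\le\rho^{1-n}\int_\Gamma\Lambda(f_\nu)\dv_\Gamma X\le C\big(\rho+E(\rho)^{1/2}+E(\rho)\big).$$
The limit $J(0+)$ is a positive constant $c_0$ which depends only on $n$ and $\zeta$. Also $J(\rho)\le C\delta\rho^{1-n}$, by \eqref{reilly} and $\Lambda(f_\nu)\le16q^2$.

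Let $K\ge1$ be a new constant and $\rho_*=K\delta^{\alpha-1}$. Suppose that
\begin{equation}\label{good}
\int_{G\cap B_\rho(x)}|A|^2\le K^{-2}\delta^{1-\alpha}\rho^{n-1}\quad\text{for all }0<\rho\le1 .
\end{equation}
This says $E(\rho)\le K^{-1}\rho/\rho_*$. Our assumption on $\alpha$ implies $1/(\alpha-1)\ge\max\{1,n-2\}$. So for $\rho_*\le\rho\le1$, \eqref{reilly} gives
$$E(\rho)\le C\delta\rho^{-1/(\alpha-1)}=C\Big(\frac{\rho_*}{K\rho}\Big)^{1/(\alpha-1)}\le C\frac{\rho_*}{K\rho}.$$
Integrating the inequality for $J'$ over $(0,\rho_1)$, with $\rho_1\le1$, we find
$$c_0\le C\delta\rho_1^{1-n}+C\rho_1+CK^{-1/2}.$$
This is false if we fix $\rho_1$ small and $K$ large, and then take $\delta_0$ small. Thus \eqref{good} fails at every $x\in\Gamma_0$. By Vitali's covering lemma there are disjoint balls $B_{\rho_j}(y_j)$ violating \eqref{good} whose fivefold dilates cover $\Gamma_0$. Now \eqref{dens} and \eqref{reilly} yield
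$$|\Gamma_0|\le C\sum_j\rho_j^{n-1}\le C\delta^{\alpha-1}\int_G|A|^2\le C\delta^\alpha .$$

\step{3. A Sobolev inequality.}
Let $n'=n/(n-1)$. For Lipschitz functions $v:\bar G\to[0,\tau]$ we claim
\begin{equation}\label{sob}
\int_\Gamma v^{2\alpha}+\Big(\int_Gv^{2\alpha n'}\Big)^{1/n'}\le C|v|_{H^1(G)}^{2\alpha}+C\tau^{2\alpha}\delta^\alpha .
\end{equation}
Put $V=v^{2\alpha}$. Integrating $\dv(V\nabla f)$ and using \eqref{thin}, we get
$$\int_\Gamma V\le2\int_\Gamma Vf_\nu+\tau^{2\alpha}|\Gamma_0|\le C\int_G(V+|\nabla V|)+C\tau^{2\alpha}\delta^\alpha .$$
The Sobolev inequality in $BV(\R^n)$, applied to the extension of $V$ by zero, shows that $|V|_{L_{n'}(G)}$ obeys the same bound. Our assumption on $\alpha$ is equivalent to
\begin{equation}\label{expo}
2\alpha-1\le\alpha n'.
\end{equation}
Hence $\int_G(V+|\nabla V|)\le C|v|_{H^1(G)}|v|_{L_{2\alpha n'}(G)}^{2\alpha-1}$ by H\"older's inequality, and Young's inequality gives \eqref{sob}.

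\step{4. The estimate for $Q$.}
For $0<\tau\le1$ let $Q_\tau=\max\{-\tau,\min\{Q,\tau\}\}$. Testing $\Delta Q=|A|^2$ with $Q_\tau$, we obtain from \eqref{robin} and \eqref{reilly}
$$\int_G|\nabla Q_\tau|^2+(n-1)\int_\Gamma f_\nu qQ_\tau\le C\tau\delta .$$
The boundary integrand is nonnegative, and it is at least $cQ_\tau^2$ outside $\Gamma_0$. With \eqref{thin} it follows that $\int_\Gamma Q_\tau^2\le C\tau\delta$. Integration of $\dv(xQ_\tau^2)$ then shows $|Q_\tau|_{H^1(G)}^2\le C\tau\delta$. Now \eqref{sob} with $v=|Q_\tau|$ and the bound $|G|\le C$ give
$$|\Gamma\cap\{|Q|\ge\tau\}|+|G\cap\{|Q|\ge\tau\}|\le C(\delta/\tau)^\alpha .$$
Since $Q$ is bounded and $\alpha<2$, integration in $\tau$ yields
\begin{equation}\label{Qest}
\int_\Gamma(q^2+Q^2)+\int_GQ^2\le C\delta^\alpha .
\end{equation}

\step{5. The cores.}
Points with $f\le-1/16$ have distance at least $c$ from $\Gamma$. As $A$ is harmonic, \eqref{reilly} implies $|A|+|\nabla Q|\le C\delta^{1/2}$ at these points. Together with \eqref{Qest} this gives $|Q|\le C\delta^{1/2}$ on $\{f\le-1/8\}$.

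Let $G_k$ be a component of $\{f<-1/8\}$ and let $x_k$ be a minimum point of $f$ in $G_k$. Then $\nabla f(x_k)=0$ and $1+2f(x_k)=-2Q(x_k)$. Along each ray from $x_k$, until it first leaves $G_k$, we therefore have
$$\nabla f(x)=x-x_k+O(\delta^{1/2}),\qquad1+2f(x)=|x-x_k|^2+O(\delta^{1/2}).$$
So the ray leaves $G_k$ at distance $\sqrt3/2+O(\delta^{1/2})$, and it crosses $\{f=-1/8\}$ transversally. The union of these segments is thus open and relatively closed in $G_k$, and hence equals $G_k$.

Consequently the balls $B_k=B_{4/5}(x_k)\subset G_k$ are disjoint, and they cover $\{f<-1/4\}$. Their number $m$ is at most $C$; for the moment we allow $m=0$. The map $\nabla f$ is $C^1$-close to $x-x_k$ on $B_k$, so it is a diffeomorphism of $B_k$ onto a set containing $\bar B_{1/2}(0)$. Finally, $g-x_k$ is harmonic and vanishes at $x_k$, so it has mean zero on $B_k$. Poincar\'e's inequality gives
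\begin{equation}\label{core}
\sum_k\int_{B_k}|g-x_k|^2\le C\sum_k\int_{B_k}|A|^2\le CW .
\end{equation}

\step{6. The estimate for $W$.}
Let $v=\min\{1,|g-x_1|,\dots,|g-x_m|\}$ and $\zeta_k=\zeta(2|g-x_k|)$. The function
$$\Theta=1-\sum_k\zeta_k\,(1-|g-x_k|^2)$$
is comparable to $v^2$. It is a smooth function of the harmonic map $g$, so $|\Delta\Theta|\le C|A|^2$. Put $F=1-e^{-8nf}$. Then $|F|\le C|f|$, $\partial_\nu F=8nf_\nu$, and
$$\Delta F=8n^2e^{-8nf}(1-8|\nabla f|^2).$$
Thus $\Delta F$ is bounded, and $\Delta F\le-1$ where $|\nabla f|\ge1/2$. Green's formula for $\Theta$ and $F$ yields
$$\int_\Gamma v^2f_\nu+\int_Gv^2\le CW+C\int_{\{|\nabla f|<1/2\}}v^2 .$$
If $|\nabla f|<1/2$, then $f<-1/4$ or $Q<-1/8$. We use \eqref{core} on the first set, \eqref{Qest} on the second, and \eqref{thin} to remove the weight $f_\nu$. The result is
\begin{equation}\label{vest}
\int_\Gamma v^2+\int_Gv^2\le C(W+\delta^\alpha).
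\end{equation}
Since $W\le C\delta$ and $|\nabla v|\le|A|$, we get $|v|^2_{H^1(G)}\le C\delta$. By \eqref{sob} the set $G_*=\{v>1/4\}$, which contains the necks, has measure at most $C\delta^{\alpha n'}$. So by \eqref{reilly} and \eqref{expo}
\begin{equation}\label{neck}
\int_{G_*}|A|\le C\delta^{(1+\alpha n')/2}\le C\delta^\alpha .
\end{equation}

Consider the bounded symmetric tensor field
$$\mathbb S=\nabla f\otimes\nabla f-\big(\tfrac12|\nabla f|^2+nf+\tfrac12\big)I .$$
It satisfies $\dv\mathbb S=0$ in $G$ and $\mathbb S\nu=Q\nu$ on $\Gamma$. As $A$ is trace free,
$$\int_G\mathbb S:A=\int_G\nabla f\cdot\nabla Q=-\int_Gf\Delta Q=W .$$
The field $X=\sum_k\zeta_k\,(g-x_k)$ satisfies $|X|\le v$ and $|\nabla X|\le C|A|$, and $\nabla X=-A$ outside $G_*$. By \eqref{neck}, \eqref{Qest} and \eqref{vest},
$$W=-\int_\Gamma Q\,X\cdot\nu+\int_{G_*}\mathbb S:(A+\nabla X)\le C\delta^{\alpha/2}(W+\delta^\alpha)^{1/2}+C\delta^\alpha .$$
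Therefore
\begin{equation}\label{West}
W\le C\delta^\alpha .
\end{equation}

\step{7. Counting the balls.}
Fix $b\in C^\infty(\R)$ with $b=0$ on $[1/4,\infty)$ and $\int_{\R^n}b(|y|^2)\,dy=\omega_n$. Define
$$a(s)=\int_0^1\tau^{n-1}\big(n-1+b(s\tau^2)\big)\,d\tau .$$
Then $na+2sa'=n-1+b$, and so $(n+2)a'+2sa''=b'$. Moreover $a(1)=1$ and $2a'(1)=-1$. From now on let $s=1+2f$, so that $|\nabla f|^2=s+2Q$, and put
$$Y=\big(a(s)+2a'(s)Q\big)\nabla f .$$
On $\Gamma$ we have $Y\cdot\nu=(1-Q)f_\nu=1+O(q^2)$. In $G$ the two differential equations for $a$ give
$$\dv Y=n-1+b(s)+2b'(s)Q+8a''(s)Q^2+\nabla Q\cdot\nabla[a(s)] .$$
The last term has integral $-\int_G(a(s)-1)|A|^2=O(W)$, because $|a(s)-1|\le C|f|$. By \eqref{Qest} and \eqref{West},
$$|\Gamma|-(n-1)|G|=\int_G\big(b(s)+2b'(s)Q\big)+O(\delta^\alpha).$$
The integrand vanishes outside the balls $B_k$. On $B_k$ it equals $b(|\nabla f|^2)+O(Q^2)$, and there $\det\nabla^2f=1+O(|A|^2)$, since $A$ is small and trace free. Using \eqref{core} and the substitution $y=\nabla f(x)$ we arrive at
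$$|\Gamma|-(n-1)|G|=\sum_{k=1}^m\int_{B_k}b(|\nabla f|^2)\det\nabla^2f+O(\delta^\alpha)=m\omega_n+O(\delta^\alpha).$$
This is \eqref{G1}. With \eqref{mink} it gives \eqref{G2} and $|\Gamma|=mn\omega_n+O(\delta)$. In particular $m\ge1$, as $|\Gamma|\ge c$.

To prove \eqref{G3}, note that $|x-g(x)|=|\nabla f|\le1+|Q|$. By \eqref{Qest}, \eqref{vest} and \eqref{West}, we have $v+|Q|\le\delta^{1/3}$ outside a subset of $G$ of measure $C\delta^{1/3}$. All remaining points of $G$ lie within distance $1+\delta^{1/3}$ of some $x_k$.
\end{proof}

Near separated spheres one may take $\alpha=2$. This is standard, and we include the short proof.

\begin{proposition}\label{near}
Let $\Gamma_*$ bound a union of $m$ balls of radius $R_*$ with disjoint closures. If $\Gamma=\partial G$ is sufficiently $C^2$-close to $\Gamma_*$ and $\lambda$ is sufficiently close to $(n-1)/R_*$, then \eqref{G1} and \eqref{G2} hold with $\alpha=2$, $\delta=|H_\Gamma+\lambda|_{L_2(\Gamma)}$, and a constant depending only on $\Gamma_*$.
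\end{proposition}

\begin{proof}
Write each component of $\Gamma$ as a normal graph over a sphere $\Sigma$ of radius $R=(n-1)/\lambda$, with a $C^2$-small height function $h$. By the implicit function theorem the center of $\Sigma$ can be chosen so that $h$ is orthogonal to the spherical harmonics of degree one. These span the kernel of $\mathcal L=\Delta_\Sigma+(n-1)/R^2$, so $|h|_{H^2}\le C|\mathcal Lh|_{L_2}$. On the other hand,
$$|H_\Gamma+\lambda-\mathcal Lh|_{L_2}\le C|h|_{C^2}|h|_{H^2}.$$
Hence $|h|_{H^2}\le C\delta$, which gives \eqref{G2}. The first variation of $|\Gamma|-\lambda|G|$ vanishes at $h=0$, so this functional differs from its value at $h=0$ by $O(|h|_{H^1}^2)$. This gives \eqref{G1}.
\end{proof}

\section{Integrability of the Entropy Production}

\noindent{\bf 1.}\ We first estimate the size of a neighbourhood of the near-critical values of a function of one variable.

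\begin{lemma}\label{sard}
Let $I$ be a compact interval, $N\ge2$, $S\in C^N(I)$, $\alpha>N/(N-1)$ and $C_0>0$. Let $Z(\ve)$ be the set of all $y\in\R$ such that
$$|y-S(r)|\le C_0\ve^\alpha\quad\text{and}\quad|S'(r)|\le C_0\ve\qquad\text{for some }r\in I.$$
Then $\sum_{j\ge0}2^j|Z(2^{-j})|<\infty$.
\end{lemma}

\begin{proof}
For $\ve\le1$ divide $I$ into at most $C\ve^{-1/(N-1)}$ intervals of length at most $\ve^{1/(N-1)}$. On each of them $S'$ differs by at most $C_1\ve$ from a polynomial $P$ of degree at most $N-2$, and the set $\{|P|\le(C_0+C_1)\ve\}$ has at most $N$ components there. Hence $\{|S'|\le C_0\ve\}$ is covered by $C\ve^{-1/(N-1)}$ non-overlapping intervals on which $|S'|\le C\ve$. The image of such an interval under $S$ is an interval of length at most the integral of $|S'|$ over it. Consequently
$$|Z(\ve)|\le\int_{\{|S'|\le C\ve\}}|S'|\,dr+C\ve^{\alpha-1/(N-1)} .$$
Put $\ve=2^{-j}$, multiply by $2^j$ and sum. The first terms contribute at most $2C|I|$, since the sum of the numbers $2^j|S'(r)|$ which do not exceed $C$ is at most $2C$. The second terms are summable because $\alpha>1+1/(N-1)$.
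\end{proof}

\noindent{\bf 2.}\ For a constant $r>0$ we have $\epsilon_i(\theta)-r\eta_i(\theta)=\psi_i(r)+\mathcal B_i(\theta,r)$, where
$$\mathcal B_i(\theta,r)=\psi_i(\theta)+(r-\theta)\psi_i'(\theta)-\psi_i(r).$$
Since $\psi_i''<0$, this quantity is comparable to $(\theta-r)^2$ for $\theta,r\in[1/M,M]$. Integration over $\Omega$ gives
\begin{equation}\label{free}
{\sf E}-r\Phi=\int_\Omega\Big(\frac12|u|^2+\mathcal B(\theta,r)\Big)+\psi_2(r)|\Omega|+\sigma\big(|\Gamma|-\lambda(r)|\Omega_1|\big).
\end{equation}
On the open set $\{r>0:\lambda(r)>0\}$ we define
$$\Psi_m(r)=\psi_2(r)|\Omega|+\sigma m\omega_nR(r)^{n-1},\qquad S_m(r)=\frac{{\sf E}-\Psi_m(r)}r .$$
Thus $\Psi_m$ is the free energy of an equilibrium with $m$ balls. Both functions are as smooth as the $\psi_i$. From $R'=-R^2\lambda'/(n-1)$ we obtain
\begin{equation}\label{deriv}
rS_m'(r)+S_m(r)=-\Psi_m'(r)=\eta_2(r)|\Omega|-\jump{\eta(r)}\,m\omega_nR(r)^n .
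\end{equation}

\begin{theorem}\label{length}
Consider a solution which satisfies \eqref{B}. Assume that
\begin{itemize}
\item[(a)] $\psi_i\in C^{\max\{3,n\}}(0,\infty)$, or
\item[(b)] conditions {\rm(i)--(iii)} of Theorem \ref{known} hold.
\end{itemize}
Then $\int_0^\infty\delta(t)\,dt<\infty$, and $\eta(t)$ converges weakly$^*$ in $L_\infty(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
In case (a) let $(N,\alpha)=(3,7/4)$ if $n\le3$, and $(N,\alpha)=(n,\frac{n-1}{n-2})$ if $n\ge4$. In case (b) let $(N,\alpha)=(3,2)$. In each case $\psi_i\in C^N$ and $\alpha>N/(N-1)$.

Let $r=r(t)$ be the mean value of $\theta(t)$ over $\Omega$. Poincar\'e's inequality, \eqref{trace} and the Gibbs-Thomson law $H_\Gamma=-\lambda(\theta)$ imply
\begin{equation}\label{dev}
|\theta-r|_{L_2(\Omega)}+|\theta-r|_{L_2(\Gamma)}+|H_\Gamma+\lambda(r)|_{L_2(\Gamma)}\le C\delta(t).
\end{equation}
We claim that there are $t_0$, $\ve_0>0$, $m_0$ and a compact set $K\subset\{\lambda>0\}$ with the following property. If $t\ge t_0$ and $\delta(t)\le\ve\le\ve_0$, then $r(t)\in K$, and \eqref{G1}, \eqref{G2} hold for $G=\Omega_1(t)$, $\lambda=\lambda(r(t))$ and some $m\le m_0$, with $\ve$ in place of $\delta$. In case (a) this is Theorem \ref{geo}. In case (b) the solution approaches its limit set, which is a compact subset of $\cE$. We cover this set by finitely many of the neighbourhoods provided by Proposition \ref{near}, and the claim follows.

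At such a time, \eqref{free} and \eqref{G1} give ${\sf E}-r\Phi=\Psi_m(r)+O(\ve^\alpha)$. By \eqref{dev}, \eqref{G2} and \eqref{deriv},
$$\Phi=\eta_2(r)|\Omega|-\jump{\eta(r)}|\Omega_1|+O(\ve)=rS_m'(r)+S_m(r)+O(\ve).$$
Together these two relations show that
\begin{equation}\label{red}
|\Phi(t)-S_m(r(t))|\le C_0\ve^\alpha,\qquad|S_m'(r(t))|\le C_0\ve .
\end{equation}
Multiply $S_m$ by a cut-off function which is one near $K$, to obtain a $C^N$-function on $[1/M,M]$. Let $Z_m(\ve)$ be the corresponding sets of Lemma \ref{sard}, and let $Z(\ve)=\bigcup_{m\le m_0}Z_m(\ve)$. Then \eqref{red} says that $\Phi(t)\in Z(\ve)$.

For $2^{-j}\le\ve_0$ put $I_j=\{t\ge t_0:2^{-j-1}<\delta(t)\le2^{-j}\}$. The function $\Phi$ is nondecreasing and locally absolutely continuous, so \eqref{prod} and a change of variables yield
$$\int_{I_j}\delta\,dt\le C2^j\int_{I_j}\Phi'\,dt\le C2^j|Z(2^{-j})| .$$
The right hand side is summable by Lemma \ref{sard}. At the remaining times $t\ge t_0$ we have $\delta=0$ or $\delta\le2\delta^2/\ve_0$. Hence $\delta\in L_1(\R_+)$.

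By \eqref{bal}, $|\frac d{dt}\int_\Omega\eta\zeta|\le C|\zeta|_{C^1}(\delta+\delta^2)$. So $\int_\Omega\eta\zeta$ converges for each $\zeta\in C^1(\bar\Omega)$. Since $\eta$ is bounded, the last assertion follows.
\end{proof}

\section{Continuity of the Phases in Time}

Theorem \ref{geo} describes the interface only at times when $\delta(t)$ is small. In the short intervals between such times the phases might change, with the temperature compensating so that $\eta$ stays fixed. The next result excludes this. Let $\chi(t)$ be the characteristic function of $\Omega_1(t)$.

\begin{proposition}\label{cont}
Suppose that a solution satisfies \eqref{B} and $|l(\theta)|\ge1/M$ on $\Gamma(t)$ for all $t$. Then there is $C$ such that for $0<t_2-t_1\le1$
$$|\chi(t_2)-\chi(t_1)|_{L_1(\Omega)}\le C\big((t_2-t_1)^{1/2}+\Phi(t_2)-\Phi(t_1)\big).$$
\end{proposition}

\begin{proof}
We show that the phase does not change at a point near which little entropy is produced at all scales. Put $\gamma=2^{-n}/10$.

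\step{1. A dichotomy.}
There is $\ve\in(0,1/100)$ with the following property. Let $\rho\le1$, $B_{2\rho}(x)\subset\Omega$ and $0\le t'-t\le\rho^2$. Suppose that
\begin{align}
\int_t^{t'}\!\!\int_{B_{2\rho}(x)}e&\le\ve\rho^n,\label{small1}\\
\int_{B_{2\rho}(x)}|\nabla\theta(s)|^2&\le\ve\rho^{n-2}\label{small2}
\end{align}
for $s=t$ and $s=t'$. Then the mean value of $|\chi(t)-\chi(t')|$ over $B_\rho(x)$ does not lie in $(\gamma,1-\gamma)$.

Otherwise there are counterexamples with $\ve\to0$. Rescale $B_\rho(x)$ to the unit ball $B_1$. By \eqref{dens} the rescaled functions $\chi(t)$ and $\chi(t')$ are bounded in $BV(B_2)$. Along a subsequence they converge in $L_1(B_2)$ to characteristic functions $\chi$ and $\chi'$. By \eqref{small2} we may assume that the rescaled temperatures converge in $H^1(B_2)$ to constants $r$ and $r'$.

Insert $\zeta((\cdot-x)/\rho)$, with $\zeta\in C_c^1(B_1)$, into \eqref{bal}. By \eqref{small1} and the Cauchy-Schwarz inequality,
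$$\rho^{-n}\Big|\int_\Omega\big(\eta(t')-\eta(t)\big)\zeta\big((\cdot-x)/\rho\big)\Big|\le C|\zeta|_{C^1}(\ve^{1/2}+\ve).$$
So $\eta[r,\chi]=\eta[r',\chi']$ in $B_1$.

If $\chi$ is not constant in $B_1$, then the area of the rescaled interfaces in $B_1$ stays away from zero, by lower semicontinuity of the perimeter. We apply \eqref{trace} to $\theta-r$ multiplied by a cut-off function, and find points of these interfaces at which the temperature tends to $r$. Hence $|l(r)|\ge1/M$. Thus $(r,\chi)$ is admissible on $B_1$, and so is $(r',\chi')$. By Lemma \ref{ident}, $|\chi-\chi'|$ is identically $0$ or identically $1$ in $B_1$. This is a contradiction.

\step{2. Induction on the scale.}
Let $\rho_j=2^{-j}(t_2-t_1)^{1/2}$ for $j\ge0$. Call $x\in\Omega$ {\em good} if $B_{2\rho_0}(x)\subset\Omega$ and
$$\int_{t_1}^{t_2}\!\!\int_{B_{2\rho_j}(x)}e\le\ve^2\rho_j^n\quad\text{for all }j\geq0 .$$
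By the weak type estimate for the maximal function of $\int_{t_1}^{t_2}e\,dt$ and by \eqref{prod}, the points which are not good form a set of measure at most $C(\rho_0+\Phi(t_2)-\Phi(t_1))$.

Fix a good point $x$. Let $T_j$ be the set of $s\in[t_1,t_2]$ which satisfy \eqref{small2} for all $\rho=\rho_i$ with $i\ge j$. Then $T_j\subset T_{j+1}$, and by Chebyshev's inequality
\begin{equation}\label{times}
|[t_1,t_2]\setminus T_j|\le\ve\sum_{i\ge j}\rho_i^2\le\rho_j^2/64 .
\end{equation}
Let $a_j(t,t')$ be the mean value of $|\chi(t)-\chi(t')|$ over $B_{\rho_j}(x)$. We claim that for all $j\ge0$
\begin{equation}\label{ind}
a_j(t,t')\le\gamma\quad\text{if }t,t'\in T_j,\ |t-t'|\le\rho_j^2 .
\end{equation}
Let $V_0$ be a bound for $|V_\Gamma|$ on $[t_1,t_2]$. The functions $\chi(t)$ and $\chi(t')$ differ only within distance $V_0\rho_j^2$ of $\Gamma(t)$. So for large $j$ we have $a_j(t,t')\le CV_0\rho_j$ by \eqref{tube}, and \eqref{ind} holds.

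Assume \eqref{ind} for $j+1$. Then
\begin{equation}\label{chain}
a_{j+1}(t,t')\le7\gamma\quad\text{if }t,t'\in T_{j+1},\ |t-t'|\le\rho_j^2 .
\end{equation}
This is clear if $|t-t'|\le\rho_{j+1}^2$. Otherwise divide the interval between $t$ and $t'$ into eight equal parts. Each part meets $T_{j+1}$, by \eqref{times}. So $t$ and $t'$ are joined within $T_{j+1}$ by seven steps of length at most $\rho_{j+1}^2$, and \eqref{chain} follows. For $t,t'$ as in \eqref{ind} we infer
$$1-a_j(t,t')\ge2^{-n}(1-7\gamma)>\gamma .$$
By Step 1 this forces $a_j(t,t')\le\gamma$. Thus \eqref{ind} and \eqref{chain} hold for all $j$.

\step{3. Conclusion.}
Let $I_j^1=[t_1,t_1+\rho_j^2]$ and $I_j^2=[t_2-\rho_j^2,t_2]$. For $i=1,2$, discard the points $x$ for which $\Gamma(t)$ meets $B_{\rho_j}(x)$ for at least half of the times $t\in I_j^i$. By \eqref{tube} and Fubini's theorem they form a set of measure at most $C\rho_j$. Over all $j$ we have discarded a set of measure at most $C\rho_0$. We also discard the null set $\Gamma(t_1)\cup\Gamma(t_2)$.

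Let $x$ be a remaining good point. By \eqref{times} there are $s_j^i\in I_j^i\cap T_j$ such that $\chi(s_j^i)$ is constant on $B_{\rho_j}(x)$. Since $I_0^1=I_0^2$, we may take $s_0^1=s_0^2$. By \eqref{chain} we have $a_{j+1}(s_j^i,s_{j+1}^i)<1$, so the constants for $j$ and $j+1$ agree. As $s_j^i\to t_i$ and $x\notin\Gamma(t_i)$, we conclude that $\chi(t_1,x)=\chi(s_0^1,x)=\chi(t_2,x)$.
\end{proof}

\section{Global Existence and Convergence}

We can now prove the two main results. The first one makes no assumption on the geometry of the interface.

\begin{theorem}\label{main}
Let $p>n+2$, $\sigma>0$, $\psi_i\in C^{\max\{3,n\}}(0,\infty)$, $\mu_i,d_i\in C^2(0,\infty)$ and $\kappa_i,\mu_i,d_i>0$. Let $(u,\theta,\Gamma)$ be a global solution of \eqref{P} such that, for some $M$ and all $t\ge0$,
$$1/M\le\theta(t)\le M\ \text{ in }\Omega,\qquad|l(\theta(t))|\ge1/M\ \text{ on }\Gamma(t).$$
Then there are a constant $\theta_\infty$ and a union $U\subset\Omega$ of finitely many disjoint open balls of radius $R(\theta_\infty)$ such that, as $t\to\infty$,
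\begin{itemize}
\item[(a)] $u(t)\to0$ and $\theta(t)\to\theta_\infty$ in $L_2(\Omega)$;
\item[(b)] $|\Omega_1(t)\triangle U|\to0$ and $|\Gamma(t)|\to|\partial U|$;
\item[(c)] $\Gamma(t)\to\partial U$ in the Hausdorff metric.
\end{itemize}
Moreover, $\int_0^\infty\big(|\nabla u|_{L_2(\Omega)}+|\nabla\theta|_{L_2(\Omega)}\big)\,dt<\infty$.
\end{theorem}

\begin{proof}
The last assertion is contained in Theorem \ref{length}, which also provides a weak$^*$ limit $\eta_\infty$ of $\eta(t)$.

\step{1. Times of small entropy production.}
Let $t_j\to\infty$ with $\delta(t_j)\to0$. Such sequences exist, since $\delta\in L_2(\R_+)$. We apply Theorem \ref{geo} to $\Omega_1(t_j)$, using \eqref{dev}. Along a subsequence $r(t_j)\to\theta_\infty$, the number $m$ is constant, and the centers converge. Let $U$ be the union of the open balls of radius $R=R(\theta_\infty)$ about the limiting centers. By \eqref{G2} and \eqref{G3},
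$$|\Omega_1(t_j)\setminus U|\to0,\qquad|\Omega_1(t_j)|\to m\omega_nR^n\ge|U| .$$
Hence $|U|=m\omega_nR^n$, so the balls are disjoint, and $\chi(t_j)\to\chi_U$ in $L_1(\R^n)$. In particular $U\subset\Omega$.

By \eqref{dev} we have $\theta(t_j)\to\theta_\infty$ in $L_2(\Omega)$, so $\eta_\infty=\eta[\theta_\infty,\chi_U]$. The bound on $\Gamma$ in \eqref{dev} and $|\Gamma(t_j)|\ge c$ show that $|l(\theta_\infty)|\ge1/M$. Since $U\neq\emptyset$, Lemma \ref{ident} implies that $(\theta_\infty,U)$ is determined by $\eta_\infty$. Therefore $\chi(t_j)\to\chi_U$ for every sequence $t_j\to\infty$ with $\delta(t_j)\to0$, with the same set $U$.

\step{2. All times.}
Put $\tau(t)=1/t+(\int_t^\infty\delta^2)^{1/2}$. Then $\tau(t)\to0$, and there is $t'\in[t,t+\tau(t)]$ with $\delta(t')^2\le\tau(t)$. By Step 1, $\chi(t')\to\chi_U$ in $L_1$ as $t\to\infty$. By Proposition \ref{cont} and the convergence of $\Phi$, we have $\chi(t)-\chi(t')\to0$ in $L_1$. Thus $|\Omega_1(t)\triangle U|\to0$.

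\step{3. Strong convergence.}
The limit of $\Phi(t)$ equals $S_m(\theta_\infty)$, by \eqref{red} applied along the subsequence of Step 1. So ${\sf E}-\theta_\infty\Phi(t)\to\Psi_m(\theta_\infty)$. Now \eqref{free} with $r=\theta_\infty$ and Step 2 give
$$\int_\Omega\Big(\frac12|u(t)|^2+\mathcal B(\theta(t),\theta_\infty)\Big)+\sigma|\Gamma(t)|\to\sigma mn\omega_nR^{n-1}=\sigma|\partial U| .$$
By lower semicontinuity of the perimeter, $\liminf|\Gamma(t)|\ge|\partial U|$. This proves (a) and (b).

It follows from (b) that the area measures of $\Gamma(t)$ converge weakly$^*$ to that of $\partial U$. Hence every ball centered on $\partial U$ eventually meets $\Gamma(t)$. By the lower bound in \eqref{dens}, $\Gamma(t)$ is eventually contained in any given neighbourhood of $\partial U$. This proves (c).
\end{proof}

For solutions without singularities we obtain convergence in the state manifold, in every dimension with $\psi_i\in C^3$.

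\begin{theorem}\label{strong}
Let $p>n+2$, $\sigma>0$, $\psi_i\in C^3(0,\infty)$, $\mu_i,d_i\in C^2(0,\infty)$ and $\kappa_i,\mu_i,d_i>0$. Every solution of \eqref{P} which satisfies conditions {\rm(i)--(iii)} of Theorem \ref{known} is global and converges in $\cSM$ to an equilibrium $(0,\theta_\infty,\Gamma_\infty)\in\cE$.
\end{theorem}

\begin{proof}
By Theorem \ref{known} the solution is global and its orbit is relatively compact. In particular \eqref{B} holds, with a possibly larger $M$. By Theorem \ref{length}(b), $\eta(t)$ has a weak$^*$ limit $\eta_\infty$. Let $(0,\theta_*,\partial U_*)\in\cE$ be a point of the limit set. Then $\eta[\theta_*,\chi_{U_*}]=\eta_\infty$, and $l(\theta_*)\ne0$ by (ii). By Lemma \ref{ident} there is only one such point. A relatively compact orbit with a single limit point converges.
\end{proof}

\begin{remarks}
(a) By the converse part of \cite[Theorem 5.1]{PSZ13}, conditions (i)--(iii) are also necessary for convergence in $\cSM$ to an equilibrium in $\cE$ with $l(\theta_\infty)\ne0$. So they characterize the solutions which converge to such an equilibrium. If in addition $\varphi_m'(\theta_\infty)\ne0$, the rate is exponential by \cite[Theorem 4.4]{PSZ13}.

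\medskip\noindent
(b) The function $\varphi_m=\Psi_m-r\Psi_m'$ can be arbitrarily degenerate, even for smooth free energies. If $\jump{\psi(r)}=r$, then
$$|\Omega|\psi_2''(r)=-\varphi_m'(r)/r-c\,r^{-n-1}$$
with a constant $c=c(n,m,\sigma)>0$. So near a given temperature, every smooth function with small derivative arises as $\varphi_m$ for a material with $\kappa_i>0$. In particular, the equilibrium temperatures for a given energy may accumulate or fill an interval. Both theorems cover these cases.

\medskip\noindent
(c) The condition on $l$ in Theorem \ref{main} follows from the temperature bounds, after enlarging $M$, if $\jump{\psi'}$ has no zero in $[1/M,M]$. It is not used in Theorem \ref{length}(a). We do not know whether the positions of the balls converge without it.

\medskip\noindent
(d) In Theorem \ref{main} global existence is an assumption, and we do not decide whether touching balls actually occur as limits. The additional smoothness of $\psi_i$ for $n\ge4$ enters only through Lemma \ref{sard}. We do not know whether it is necessary.
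\end{remarks}

\end{document}
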